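\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\hodim}{\operatorname{hodim}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{\bfseries Smaller Models and the Homotopy Dimension of the Configuration Space of Graphs}
\author{Claude}
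\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The configuration space of $k$ points in a graph with $m$ essential vertices has an equivariant model of dimension $\min\{k,m\}$. We construct one of dimension at most $\min\{k,m,\lfloor(k+\rho)/2\rfloor\}$, where $\rho$ is at most the feedback vertex number, and show that $\rho$ is optimal up to a constant factor for every graph. We also find, for every graph, the exact number of points from which on the cohomological dimension of the braid group equals $\min\{\lfloor k/2\rfloor,m\}$. In particular, the dimension $m$ is reached with fewer than $2m$ points if and only if the graph is not a union of three forests. Computing the homotopy dimension for arbitrary $k$ is NP-hard.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a space $X$, let
\[
 \Conf_k(X)=\{(x_1,\ldots,x_k)\in X^k \mid x_i\neq x_j \text{ for } i\neq j\},
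 \qquad \UConf_k(X)=\Conf_k(X)/\Sigma_k .
\]
When $X$ is a graph these spaces are aspherical \cite{Ghrist,Abrams}, and the fundamental group of $\UConf_k(X)$ is the graph braid group $B_k(X)$. We study the \emph{homotopy dimension} $\hodim\Conf_k(X)$, the least dimension of a finite cell complex of this homotopy type.

Throughout, $\Gamma$ is a finite connected graph with $m\ge1$ \emph{essential} vertices, that is, vertices of valency at least $3$. Loops and multiple edges are allowed, and vertices of valency $2$ are suppressed. An edge ending in a leaf is a \emph{branch}. The \emph{core} of $\Gamma$ is what remains when the leaves and branches are deleted, and a \emph{subgraph} means a subgraph of the core. We write $v(G)$ and $b_1(G)$ for the number of vertices and the first Betti number of $G$.

The best general estimates known to us are the following.

\begin{theorem}[\cite{Ghrist,Swiatkowski,FS}]\label{known}
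\[
 \min\{\fl{k/2},m\}\le\hodim\Conf_k(\Gamma)\le
 \min\left\{k,\ m,\ \fl{\frac{k+b_1(\Gamma)}{2}}\right\}.
\]
\end{theorem}

The bound $m$ is due to Ghrist. \Sw{} proved the lower bound and built a cube complex of dimension $\min\{k,m\}$, and the last term is due to Farley and Sabalka \cite[Theorem 4.4]{FS}. Furuse, Mukouyama, and Tamaki \cite{FMT} used cellular stratifications to embed a complex of dimension at most $\min\{k,m\}$ in $\Conf_k(\Gamma)$ as an equivariant strong deformation retract. The first item on their wish list is a model whose dimension is the homotopy dimension. The two sides of Theorem \ref{known} agree for trees and for $k\ge 2m$; see \cite{JS} for applications of this stable value. Small dimensions, in particular the freeness of $B_k(\Gamma)$, are studied in \cite{KP,Genevois,AO}. In general the two sides differ.

\begin{example}
For the complete graph $K_4$ we have the following table, whose last row is given by Theorems \ref{model} and \ref{range} below.
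\begin{center}
\begin{tabular}{l|cccccccc}
$k$ &1&2&3&4&5&6&7&8\\ \hline
lower bound in Theorem \ref{known}&0&1&1&2&2&3&3&4\\
upper bound in Theorem \ref{known}&1&2&3&3&4&4&4&4\\
cohomological dimension $\cd B_k(K_4)$&1&1&2&2&2&3&3&4
\end{tabular}
\end{center}
\end{example}

This raises three questions.
\begin{enumerate}
\item How much smaller can the model be made?
\item For which $k$ is the lower bound exact?
\item Is there a formula valid for all $\Gamma$ and $k$?
\end{enumerate}

For the first, let $\rho(\Gamma)$ be the minimum, over spanning trees $T$ of the core, of the largest number of pairwise vertex-disjoint edges of the core outside $T$. Loops count as edges here. Let $\tau(\Gamma)$ be the \emph{feedback vertex number}, the least size of a set of vertices meeting every cycle. The complement of such a set is a forest, which extends to a spanning tree. Hence
\[
 \rho(\Gamma)\le\tau(\Gamma)\le b_1(\Gamma).
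\]
For example $\rho(K_n)\le (n-1)/2$, whereas $b_1(K_n)=\binom{n-1}{2}$.

\begin{theorem}\label{model}
The space $\Conf_k(\Gamma)$ contains a finite cube complex of dimension at most
\[
 \min\left\{k,\ m,\ \fl{\frac{k+\rho(\Gamma)}{2}}\right\}
\]
as a $\Sigma_k$-equivariant strong deformation retract.
\end{theorem}

This model has exactly the homotopy dimension, for all $k$, when adjacent essential vertices are always joined by at least four edges (Corollary \ref{thick}). For an arbitrary graph, $\rho$ can be improved by at most a constant factor.

\begin{theorem}\label{converse}
If $k\le\tau(\Gamma)/41$, then $H_k(\Conf_k(\Gamma);\Q)\neq0$. Hence the least $c$ such that $\hodim\Conf_k(\Gamma)\le(k+c)/2$ for all $k$ satisfies $\fl{\rho(\Gamma)/41}\le c\le\rho(\Gamma)$.
\end{theorem}

We state the answer to the second question for $\cd B_k(\Gamma)$. This number equals $\hodim\Conf_k(\Gamma)$, except that when it is $2$ general theory only shows that the homotopy dimension is $2$ or $3$. Define
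\[
 D(\Gamma)=\max_G\Bigl(m-v(G)+\min\bigl\{v(G),\lceil b_1(G)/2\rceil\bigr\}\Bigr),
\]
where $G$ runs over the connected subgraphs containing a cycle. Put $D(\Gamma)=0$ for a tree.

\begin{theorem}\label{range}
Let $D=D(\Gamma)$.
\begin{enumerate}
\item For every $k$ we have $\cd B_k(\Gamma)\le\max\{\fl{k/2},D\}$.
\item For $1\le d\le D$ we have $\cd B_{2d-1}(\Gamma)\ge d$.
\end{enumerate}
Consequently $\cd B_k(\Gamma)=\min\{\fl{k/2},m\}$ for all $k\ge 2D$, and this equality fails for every odd $k<2D$.
\end{theorem}

We have $D=m$ exactly when some nonempty subgraph $G$ has more than $3(v(G)-1)$ edges. By the theorem of Nash-Williams \cite{NW}, this happens exactly when the edges cannot be partitioned into three forests.

\begin{corollary}
If $\Gamma$ is a union of three forests, then $\cd B_k(\Gamma)=m$ if and only if $k\ge2m$. Otherwise $\cd B_{2m-1}(\Gamma)=m$.
\end{corollary}

So $2m$ points are needed for $K_6$ and for every graph with a simple planar core, while $\cd B_{13}(K_7)=7$. The main tool for Theorem \ref{range} is an exact formula, Theorem \ref{reduction}. It expresses the dimension of every $B_k(\Gamma)$ through the groups $B_j(G)$ with $G\subset\Gamma$ and $j\le b_1(G)$. It also determines the dimension for all $k$ when $\Gamma$ is a cactus (Corollary \ref{cactus}).

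We do not give a closed formula for arbitrary graphs when $k<2D-1$. Unless $\mathrm{P}=\mathrm{NP}$, no formula that can be evaluated in polynomial time exists.

\begin{theorem}\label{hard}
Given $\Gamma$ and $k$, it is NP-hard to decide whether $\hodim\Conf_k(\Gamma)=k$.
\end{theorem}

\subsection*{Organization}

\begin{itemize}
\item \S\ref{prelim} recalls \Sw's cube complex and sets up a notion of dimension for sets of cells.
\item In \S\ref{smaller} we prove Theorem \ref{model} and the reduction formula.
\item Theorem \ref{range} is proved in \S\ref{exact}.
\item \S\ref{applications} treats two families of graphs and proves Theorems \ref{converse} and \ref{hard}.
\item Appendix \ref{appendix} contains an elementary matching used for Theorem \ref{model}.
\end{itemize}

\section{Cube Complexes and Their Dimensions}\label{prelim}

This section collects known facts and fixes notation. Let $V$ be the set of essential vertices of $\Gamma$ and $E$ the set of edges. A \emph{half-edge} $h$ is a germ of an edge $e(h)$ at a vertex of $V$. Thus a branch has one half-edge and every other edge has two.

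\subsection{The \Sw{} Complex}

\begin{definition}
Let $U\subset V$. A cell $\sigma$ of the cube complex $X_k(U)$ consists of a function $\mu_\sigma:E\to\Z_{\ge0}$ and a \emph{state} for each $v\in U$. The state is \emph{empty}, \emph{occupied}, or a half-edge at $v$, in which case $v$ is \emph{active}. Put
\[
 \nu_\sigma(e)=\mu_\sigma(e)+\#\{v\in U\mid \text{the state of $v$ is a half-edge of $e$}\}.
\]
We require that the \emph{weight}, which is $\sum_e\nu_\sigma(e)$ plus the number of occupied vertices, is $k$.

The dimension of $\sigma$ is the number of active vertices. An active vertex $v$ with state $h$ determines two opposite facets. In the \emph{edge face}, $v$ is empty and $\mu(e(h))$ increases by one. In the \emph{vertex face}, $v$ is occupied and $\mu$ is unchanged.
\end{definition}

Passing to an edge face preserves $\nu$, and passing to a vertex face lowers $\nu(e(h))$ by one.

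\begin{theorem}[{\cite[Theorem 0.1]{Swiatkowski}}; see also \cite{Lutgehetmann}]\label{swiatkowski}
The complex $X_k(V)$ embeds in $\UConf_k(\Gamma)$ as a strong deformation retract.
\end{theorem}

In the same way $X_k(U)\simeq\UConf_k(\Gamma_U)$, where $\Gamma_U$ is $\Gamma$ with the points of $V\setminus U$ removed. If $G$ is a connected subgraph with vertex set $U$ and at least one edge, the cells with $\nu=0$ off $G$ form a subcomplex $X_k(G)\simeq\UConf_k(G)$. Vertices of valency $1$ or $2$ in $G$ do no harm, since suppressing one merely collapses paths.

\subsection{Dimensions of Braid Groups}

We use the following standard facts \cite[Chapter VIII]{Brown} about a group $\pi$ with a finite classifying space.
\begin{itemize}
\item The classifying space can be taken finite of dimension $\cd\pi$ if $\cd\pi\ne2$, and of dimension at most $3$ if $\cd\pi=2$. Subgroups of finite index have the same cohomological dimension.
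\item For a field $\F$, the number $\cd_\F\pi$ is the top degree in which some $\F\pi$-module has nonzero homology. It does not increase on passing to a subgroup. It is additive on products of such groups, by the K\"unneth formula for $H^*(\pi;\F\pi)$.
\item We have $\cd\pi=\max_\F\cd_\F\pi$. Indeed, the top nonzero group $H^n(\pi;\Z\pi)$ is a finitely generated module. It therefore has a simple quotient, which is a vector space over a prime field.
\end{itemize}

\begin{lemma}\label{subgraphs}
If connected graphs $G_1,\ldots,G_r$ are embedded disjointly in a graph $\Lambda$, then $\prod_iB_{k_i}(G_i)$ embeds in the fundamental group of a component of $\UConf_{k_1+\cdots+k_r}(\Lambda)$.
\end{lemma}

This is well known. After subdivision, the inclusion of Abrams' nonpositively curved complexes is a local isometry; see \cite[Theorem 1]{CW} and \cite[Proposition 3.10]{Genevois}. A cycle with one point contributes a factor $\Z$, and so does a small tripod with two points at an essential vertex.

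\subsection{Dimensions of Sets of Cells}

Fix a field $\F$. Let $P$ be a set of cells of $X_k(U)$ which is the difference of two subcomplexes. For a local system $L$ of $\F$-vector spaces on the whole of $X_k(U)$, let $H_*(P;L)$ be the homology of the corresponding pair. Define
\[
 \hd P=\sup\{d\mid H_d(P;L)\neq0\text{ for some }L\}.
\]
In particular $\hd X_k(V)=\cd_\F B_k(\Gamma)$. A subset of $P$ is \emph{closed} if it contains all faces in $P$ of its cells.

For $U=U'\sqcup U''$, juxtaposing states and adding the functions $\mu$ defines a cellular map $X_{k'}(U')\times X_{k''}(U'')\to X_{k'+k''}(U)$. We write $P\cong P'\times P''$ if it induces an isomorphism of face posets from $P'\times P''$ to $P$.

\begin{lemma}\label{rules}
\hspace*{\fill}
\begin{enumerate}
\item If $P$ is filtered by closed subsets with successive differences $P_i$, then $\hd P\le\max_i\hd P_i$.
\item If $Q\subset P$ is closed, then $\hd Q\le\max\{\hd P,\hd(P\setminus Q)\}$.
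\item If $P\cong P'\times P''$, then $\hd P\le\hd P'+\hd P''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from long exact sequences. For the third, pull $L$ back to the product. The groups $H_j(P'';L)$ form a local system on $X_{k'}(U')$, and the spectral sequence of the double complex has $E^2_{ij}=H_i(P';H_j(P'';L))$.
\end{proof}

\begin{definition}
A \emph{constraint} on $U$ assigns to each edge $e$ an interval $I(e)\subset\Z_{\ge0}$, which is an initial interval whenever $e$ has two half-edges in $U$. Let $X_k(U,I)$ be the set of cells with $\nu(e)\in I(e)$ for all $e$.
\end{definition}

We often filter $X_k(U,I)$ by the state of a vertex $w$. This is the vertex explosion of \cite{ADK}. Each piece is the product of a single cell with some $X_{k'}(U\setminus w,I')$, where $I'$ is again a constraint. The single cell has dimension and weight $(0,0)$, $(0,1)$, or $(1,1)$. In particular
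\begin{equation}\label{explosion}
 \hd X_k(U)\le\max\{\hd X_k(U\setminus w),\ 1+\hd X_{k-1}(U\setminus w)\}.
\end{equation}

\section{Smaller Models for Configuration Spaces of Graphs}\label{smaller}

We shrink $X_k(V)$ in two ways. The first is geometric and gives Theorem \ref{model}. The second is homological and gives the reduction formula.

\subsection{Collapsing along a Spanning Tree}

Like Farley and Sabalka \cite{FS}, we push points towards the root of a spanning tree and apply discrete Morse theory.

\begin{proof}[Proof of Theorem \ref{model}]
Choose a spanning tree $T$ realizing $\rho=\rho(\Gamma)$, and a root $r$. Give a vertex at distance $i$ from $r$ in $T$ the height $2i$, and give the edge of $T$ leading to its parent the height $2i-1$. Give all other edges the height $2m$. The height of a $0$-cell of $X_k(V)$ is the sum of the heights of its $k$ points. Every cube has a unique highest $0$-cell, and we group the cubes accordingly.

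Let $x$ be a $0$-cell with set of occupied vertices $S$, and put $\nu=\nu_x$. Let $\mathcal H$ be the set of half-edges at vertices of $V\setminus S$ which do not lead to the parent of that vertex. A cube with highest $0$-cell $x$ is given by two independent choices:
\begin{itemize}
\item a subset of $S\setminus r$, whose points move down to their parent edges;
\item a subset of $\mathcal H$ with at most one element at each vertex and at most $\nu(e)$ elements on each edge $e$.
\end{itemize}
If $S\setminus r\neq\emptyset$, adding or removing one fixed vertex in the first choice matches all these cubes. Otherwise we use Lemma \ref{matching}. An edge with both half-edges in $\mathcal H$ lies outside $T$, and $\sum_e\nu(e)\le k$. So the critical cubes have dimension at most $N=\fl{(k+\rho)/2}$.

The groups are ordered by the height of $x$, so the union of these matchings is acyclic \cite[Theorem 11.10]{Kozlov}. Keep only the pairs whose larger cell has dimension greater than $N$. The unmatched cells then form a subcomplex of dimension at most $N$, and $X_k(V)$ collapses onto it \cite[Theorem 11.13]{Kozlov}. Its dimension is also at most $\min\{k,m\}$. By Theorem \ref{swiatkowski} it is a strong deformation retract of $\UConf_k(\Gamma)$. Lift the deformation to the covering $\Conf_k(\Gamma)$.
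\end{proof}

\subsection{Packings}

\begin{definition}
A \emph{$k$-packing} in $U\subset V$ consists of
\begin{itemize}
\item pairwise disjoint connected subgraphs $G_1,\ldots,G_r$ with vertices in $U$,
\item integers $1\le k_i\le b_1(G_i)$, and
\item a set $S\subset U$ of vertices lying in no $G_i$,
\end{itemize}
such that $\sum_ik_i+2|S|\le k$. We require equality if $G_1=\Gamma$. The \emph{value} of the packing is
\[
 |S|+\sum_i\cd_\F B_{k_i}(G_i).
\]
Let $\varphi(U,k)$ be the largest value of a $k$-packing in $U$.
\end{definition}

\begin{theorem}\label{reduction}
For every $U\subset V$ we have $\hd X_k(U)=\varphi(U,k)$. In particular, for every field $\F$, the number $\cd_\F B_k(\Gamma)$ is the largest value of a $k$-packing in $V$.
\end{theorem}

Given a packing, place $k_i$ points on $G_i$, two points on a small tripod at each vertex of $S$, and any remaining points elsewhere in $\Gamma_U$. Lemma \ref{subgraphs} then shows that $\hd X_k(U)\ge\varphi(U,k)$.

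For the converse, call a set $P$ of cells of $X_k(U)$ \emph{small} if $\hd P\le\varphi(U,k)$. We prove a stronger statement.

\begin{proposition}\label{small}
The set $X_k(U,I)$ is small for all $U$, $I$, and $k$.
\end{proposition}

The proof is by induction on $|U|$, and the case $U=\emptyset$ is trivial. For the rest of this section, fix $U\neq\emptyset$ and assume Proposition \ref{small} for all proper subsets of $U$. The definition of $\varphi$ gives
\begin{align}
 \varphi(U',k')+\varphi(U\setminus U',k-k')&\le\varphi(U,k) &&(\emptyset\ne U'\subsetneq U),\label{additive}\\
 \varphi(U\setminus w,k')+1&\le\varphi(U,k) &&(w\in U,\ k'\le k-2).\label{star}
\end{align}
Also $\varphi(U',k')\le\varphi(U,k)$ whenever $U'\subset U$, $U'\ne V$, and $k'\le k$.

\subsection{Removing Crowded Edges}

\begin{lemma}\label{crowded}
Let $e$ be an edge which is not a loop and has $t\ge1$ half-edges in $U$. For $j\ge t$, the cells of $X_k(U,I)$ with $\nu(e)=j$ form a small set.
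\end{lemma}

\begin{proof}
Call this set $P$, and let $h_i$ be the half-edges of $e$, at vertices $w_i$ ($1\le i\le t$). The cells in which $w_1$ is empty or has state $h_1$ form a closed subset of $P$, because the vertex face of $h_1$ lies outside $P$. If $w_1$ is empty, then $\mu(e)\ge j-(t-1)\ge1$. So the edge face is a bijection from the cells with state $h_1$ to those with $w_1$ empty. The chain complex of this closed subset is therefore the mapping cone of an isomorphism, and we may discard it. If $t=2$, do the same for $w_2$ in what remains.

Now each $w_i$ is occupied, or active along an edge other than $e$. Filter by the states of the $w_i$. Each piece is a product of two factors. One is a single cell of dimension at most $t$ and weight $j+t\ge2t$. The other is a set $X_{k-j-t}(U\setminus\{w_1,\ldots,w_t\},I')$. The piece is small by induction, Lemma \ref{rules}, and (\ref{star}).
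\end{proof}

\subsection{Cutting along Full Edges}

It remains to treat complexes with at most one point on each edge. We filter them by the minimizers of a submodular function, in the manner of a Harder--Narasimhan filtration.

Let $G$ be a loopless subgraph with vertex set $U$. Let $Y$ be a set of edges, each having exactly one half-edge in $U$. Let $P=P_k(G,Y)$ be the set of cells of $X_k(U)$ with
\[
 \nu\le1\text{ on the edges of }G,\qquad \nu=1\text{ on }Y,\qquad \nu=0\text{ elsewhere}.
\]
An edge of $G$ with $\nu_\sigma=0$ is called a \emph{hole} of $\sigma$. For $\sigma\in P$ and $A\subset U$, put
\[
 f_\sigma(A)=\#\{\text{holes meeting }A\}-|A|-\#\{\text{occupied vertices in }A\}.
\]
This function has three properties.
\begin{itemize}
\item It is submodular in $A$, and $f_\sigma(\emptyset)=0$.
\item If $\sigma'\in P$ is a face of $\sigma$, then $f_{\sigma'}\ge f_\sigma$. An edge face changes nothing, and a vertex face in $P$ creates one occupied vertex together with a hole at that vertex.
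\item The number $f_\sigma(U)=|E(G)|-|U|-k+|Y|$ does not depend on $\sigma$.
\end{itemize}

Fix $R\subset U$ with $|R|\le1$. By submodularity, $f_\sigma$ has a unique smallest minimizer $A(\sigma)$ among the subsets of $U\setminus R$. Let $P^+(R)$ be the set of cells with $A(\sigma)=\emptyset$, that is, with $f_\sigma\ge0$ on all subsets of $U\setminus R$. It is closed. For $R=\emptyset$, let $P^-$ be the set of cells with $A(\sigma)=U$.

\begin{lemma}\label{cutting}
\hspace*{\fill}
\begin{enumerate}
\item If $|R|=1$, then $P\setminus P^+(R)$ is small.
\item If $P$ is small, then so are $P^+(R)$ and $P^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|U|$. Proposition \ref{small} holds for the proper subsets of $U$, so we may assume that all sets $P^\pm$ on those subsets are small.

Let $P(A,j)$ be the set of cells with $A(\sigma)=A$ and $f_\sigma(A)=-j$. On passing to a face, the minimum of $f$ does not decrease. If it stays the same, every minimizer for the face is a minimizer for the cell, so $A(\sigma)$ can only grow. Hence the sets $P(A,j)$ are the successive differences of a filtration by closed subsets.

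We claim that $P(A,j)$ is small when $\emptyset\neq A\neq U$. By submodularity, $A(\sigma)=A$ is equivalent to the two conditions
\begin{align}
 f_\sigma(A')&>f_\sigma(A) &&\text{for all } A'\subsetneq A,\label{inner}\\
 f_\sigma(A'')&\ge f_\sigma(A) &&\text{for all } A\subset A''\subset U\setminus R.\label{outer}
\end{align}
Call the edges of $G$ between $A$ and $U\setminus A$ \emph{cut edges}. Apply (\ref{inner}) to $A'=A\setminus v$. It shows that a vertex $v\in A$ meets at most one cut edge that is a hole, and that it meets one only if it is occupied.

For $v\in A$ and a cut edge $e$ at $v$, call $(v,e)$ a \emph{defect} of $\sigma$ in either of the following cases:
\begin{enumerate}
\item[(a)] $e$ is a hole, and hence $v$ is occupied;
\item[(b)] $v$ is active along $e$.
\end{enumerate}
Passing to a face within $P(A,j)$ creates no new defect. A new defect could only come from a new hole on a cut edge. If the hole comes from a vertex face at the end in $A$, it turns an existing defect of type (b) into type (a). If it comes from the other end, then $f(A)$ increases and the face is not in $P(A,j)$.

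So we may filter $P(A,j)$ by the set of defects. Consider a piece in which this set contains some $(v,e)$. The vertex face at $v$ takes type (b) to type (a), and it does not change $f$ on subsets of $A$ or on supersets of $A$. By (\ref{inner}) and (\ref{outer}), it is a bijection between the cells of the two types in this piece. The chain complex of the piece is thus the mapping cone of an isomorphism.

There remains the piece without defects. In it every cut edge has $\nu=1$, and no vertex of $A$ is active along a cut edge. Let $G'$ and $G''$ be the subgraphs of $G$ induced on $A$ and $U\setminus A$. Let $Y'$ consist of the edges of $Y$ at $A$, and let $Y''$ consist of the other edges of $Y$ and the cut edges. A cell of this piece is a pair of cells, one in $P_{k'}(G',Y')$ and one in $P_{k-k'}(G'',Y'')$, where $k'$ is determined by $j$. Condition (\ref{inner}) says that the first lies in $P^-$, and (\ref{outer}) says that the second lies in $P^+(R)$. Hence the piece is isomorphic to
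\[
 P^-_{k'}(G',Y')\times P^+_{k-k'}(G'',Y'')(R).
\]
It is small by induction, Lemma \ref{rules}(3), and (\ref{additive}). This proves the claim.

If $|R|=1$, the case $A=U$ does not occur. The claim then gives (1), and Lemma \ref{rules}(2) gives (2). Now let $R=\emptyset$. If $f(U)\ge0$, then $P^-$ is empty. If $f(U)<0$, then $P^+(\emptyset)$ is empty, and $P^-$ is closed because it has the least possible $j$ and the largest possible $A$. In both cases the remaining set is closed and has small complement, so Lemma \ref{rules}(2) applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Suppose that $\Gamma$ has a loop at some $w\in U$. Adding the loop to a packing shows that $1+\varphi(U\setminus w,k-1)\le\varphi(U,k)$. Filtering by the state of $w$ then proves the proposition. So assume that there is no loop at $U$.

If an edge has no half-edge in $U$, then $U\ne V$, and the points on this edge only use up weight. We may therefore assume that there are none. Filter by $\nu(e)$ for each of the other edges in turn. By Lemma \ref{crowded}, it suffices to show that $P=P_k(G,\emptyset)$ is small for every subgraph $G$ with vertex set $U$. The case $k=0$ is trivial, and there are three others.

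\emph{Case 1: $G$ is disconnected.} Then $P$ is a disjoint union of products over a partition of $U$ into two nonempty sets. It is small by induction and (\ref{additive}).

\emph{Case 2: $G$ is connected and $1\le k\le b_1(G)$.} Then $G$ with $k$ points is a $k$-packing, so $X_k(G)$ is small. The set $P$ is closed in $X_k(G)$, and its complement is small by Lemma \ref{crowded}. Apply Lemma \ref{rules}(2).

\emph{Case 3: $G$ is connected and $k>b_1(G)$.} Then $f(U)=b_1(G)-1-k\le-2$. Choose $r\in U$. Every edge of $G$ meets $U\setminus r$, so a cell $\sigma\in P^+(\{r\})$ satisfies
\[
 0\le f_\sigma(U\setminus r)=f(U)+1+\begin{cases}1&\text{if $r$ is occupied},\\0&\text{otherwise}.\end{cases}
\]
Thus $P^+(\{r\})$ lies in the closed set $P_r$ of cells in which $r$ is occupied. The set $P_r$ is small by induction. Let $d>\varphi(U,k)$. By Lemma \ref{cutting}(1), the map $H_d(P^+(\{r\});L)\to H_d(P;L)$ is onto. It factors through $H_d(P_r;L)=0$, so $P$ is small.
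\end{proof}

This also completes the proof of Theorem \ref{reduction}.

\section{The Range of the Lower Bound}\label{exact}

We now prove Theorem \ref{range}. Its last sentence follows from (1), (2), and Theorem \ref{known}.

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{range}(1)]
Fix a field $\F$ and suppose that $d=\cd_\F B_k(\Gamma)>k/2$. We must show that $d\le D$. Call a pair $(U,k')$ \emph{excessive} if $d'=\hd X_{k'}(U)$ satisfies
\[
 2d'>k',\qquad |U|-d'\le m-d .
\]
The pair $(V,k)$ is excessive. Choose an excessive pair $(U,k')$ with $U$ minimal.

By Theorem \ref{reduction} there is a $k'$-packing in $U$ of value $d'$. Put $d_i=\cd_\F B_{k_i}(G_i)$, so that $d_i\le v(G_i)$. Since $\sum_i(2d_i-k_i)\ge2d'-k'>0$, we may assume that $2d_1>k_1$. Moreover
\[
 v(G_1)-d_1\le|U|-d'\le m-d .
\]
By Lemma \ref{subgraphs}, the vertex set of $G_1$ forms an excessive pair with $k_1$. By minimality this vertex set is $U$.

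Take $w\in U$. The pair $(U\setminus w,k_1)$ is not excessive, so $\hd X_{k_1}(U\setminus w)<d_1$. Then (\ref{explosion}) gives $\hd X_{k_1-1}(U\setminus w)\ge d_1-1$. The pair $(U\setminus w,k_1-1)$ is not excessive either, which forces $2(d_1-1)\le k_1-1$. Therefore
\[
 1\le2d_1-1\le k_1\le b_1(G_1).
\]
It follows that $d_1\le\min\{v(G_1),\lceil b_1(G_1)/2\rceil\}$, and so $d\le m-v(G_1)+d_1\le D$.
\end{proof}

\subsection{Determinantal Cycles}

Let $\Theta_4$ be the graph with two vertices joined by four edges. The space $\UConf_3(\Theta_4)$ is homotopy equivalent to a closed orientable surface \cite[Example 4.3]{KP}. We generalize its fundamental class to all degrees.

We use the matroid partition theorem \cite{EF}. Given matroids on a finite set with rank functions $r_1,r_2,r_3$, the set is a disjoint union of independent sets, one from each matroid, if and only if $|B|\le r_1(B)+r_2(B)+r_3(B)$ for every subset $B$.

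\begin{proposition}\label{determinant}
Let $G$ be a connected graph with $v(G)\ge d\ge1$ and $b_1(G)\ge2d-1$. Then for some $1\le p\le d$ there is a connected subgraph $G'$, missing at least $d-p$ vertices of $G$, such that $H_p(\UConf_{2p-1}(G');\Q)\ne0$.
\end{proposition}

\begin{proof}
\emph{Choice of $G'$.} By removing leaves from a spanning tree, choose a set $W$ of $d$ vertices such that $C=G-W$ is connected or empty. Let $E_W$ be the set of edges with both ends in $W$. Let $J$ be the spanning subgraph formed by all other edges. If $J$ contains a cycle, then $C$ contains a cycle or some vertex of $W$ has two edges to $C$. In either case there is a cycle meeting $W$ at most once, and we take it as $G'$ with $p=1$. So assume that $J$ is a forest.

Let $r$ be the rank function of the graphic matroid on $E_W$. Let $r_1(A)=|A|-b_1(J\cup A)$, which is the rank function of the graphic matroid of $G$ contracted by $J$. The inequality
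\[
 b_1(J\cup A)>2r(A)
\]
holds for $A=E_W$. Choose a minimal $A\subset E_W$ for which it holds. Both sides are additive over the components of $A$, so $A$ is connected. Let $W'$ be its vertex set, put $p=|W'|$, and pick $a\in A$.

By minimality, every $B\subset A\setminus a$ satisfies $|B|\le r_1(B)+2r(B)$. Hence $A\setminus a=T_1\sqcup T_2\sqcup T_3$, where $J\cup T_1$, $T_2$, and $T_3$ are forests. Since $|A|-1\ge r_1(A)+2(p-1)$, the sets $T_2$ and $T_3$ are spanning trees on $W'$, and $J\cup T_1$ is a maximal forest in $J\cup A$.

Delete $W\setminus W'$ from $J\cup A$, and let $G'$ be the component containing $W'$. Then $T_2\cup T_3\cup\{a\}$ is the complement of a spanning tree of $G'$. So these $2p-1$ edges give a basis of $H=H^1(G';\Q)$.

\emph{The cycle.} Write a cell of $X_*(G')$ as the product of the monomial $\prod_e x_e^{\mu(e)}$, its occupied vertices, and its active half-edges. The boundary is then given by the Leibniz rule and $\partial h=x_{e(h)}-v$, for $h$ a half-edge at $v$.

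Let $[h]\in H$ be the class dual to the edge $e(h)$, oriented away from $v$ along $h$. The classes at one vertex sum to zero, and the two half-edges of an edge have opposite classes. In the chain complex with coefficients in the exterior algebra $\Lambda H$, put
\[
 \omega_v=\sum_{h\text{ at }v}h\otimes[h],\qquad
 \lambda_v=\partial\omega_v=\sum_{h\text{ at }v}x_{e(h)}\otimes[h].
\]
Then $\lambda_v\lambda_v=0$ and $\sum_v\lambda_v=0$. Let $W_0$ be $W'$ with one vertex removed, and define
\[
 z=\Bigl(\sum_{v\notin W_0}\omega_v\Bigr)\prod_{w\in W_0}\omega_w\lambda_w .
\]
This is a chain of degree $p$ and weight $2p-1$ with coefficients in $\Lambda^{2p-1}H\cong\Q$. Each $\omega_w\lambda_w$ is a cycle. The boundary of the first factor is $-\sum_{w\in W_0}\lambda_w$, which is annihilated by the product. Thus $\partial z=0$.

\emph{Nonvanishing.} The graph $T_3\cup\{a\}$ is connected, with $p$ vertices and $p$ edges. So we can choose a half-edge $h_w$ at each $w\in W'$ such that the edges $e(h_w)$ exhaust it. Consider the cells in which every $w\in W'$ has state $h_w$, all other vertices are empty, and $\mu$ is supported on $T_2$. None of them is a proper face of a cell, since no vertex is occupied and both ends of every edge of $T_2$ are already active. The sum of their coefficients in $z$ is
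\[
 \pm\bigwedge_{w\in W'}[h_w]\ \wedge\bigwedge_{w\in W_0}\ \sum_{h\text{ at }w,\ e(h)\in T_2}[h].
\]
This is nonzero, because the incidence matrix of the tree $T_2$ with one vertex removed is invertible. Hence $z$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(2)]
Let $G$ attain the maximum in the definition of $D$, and put $d_1=\min\{d,v(G),\lceil b_1(G)/2\rceil\}$. Since $d\le D$, at least $d-d_1$ essential vertices lie outside $G$. Apply Proposition \ref{determinant} to $G$ and $d_1$. The resulting $G'$ misses at least $d-p$ essential vertices of $\Gamma$. By Lemma \ref{subgraphs}, $B_{2d-1}(\Gamma)$ contains $B_{2p-1}(G')\times\Z^{d-p}$, whose rational cohomological dimension is at least $d$.
\end{proof}

\section{Applications and Limitations}\label{applications}

We first determine the dimension for all $k$ in two families. We then show how far the general estimates can be improved.

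\subsection{Two Families of Graphs}

\begin{corollary}\label{thick}
Suppose that any two distinct adjacent essential vertices of $\Gamma$ are joined by at least four edges. Let $M$ be the largest number of pairwise vertex-disjoint edges of the core, loops included. Then, for all $k$,
\[
 \hodim\Conf_k(\Gamma)=\min\left\{k,\ m,\ \fl{\frac{k+M}{2}}\right\},
\]
and the model of Theorem \ref{model} has this dimension.
\end{corollary}

\begin{proof}
Let $d$ be the right-hand side. Since $\rho\le M$, it suffices to prove that $\cd_\Q B_k(\Gamma)\ge d$. This is known for $k\ge2m$, so let $k<2m$. The $M$ disjoint edges yield $M$ disjoint cycles of length one or two, which settles the case $k\le M$.

Otherwise $M\le d\le m$. Start with one point on each of these cycles. We can add two points and gain one dimension in two ways. We can replace a cycle of length two by a $\Theta_4$ carrying three points, or we can use a tripod at a vertex on none of the cycles. There are $m-M$ such steps available. After $d-M$ of them we have used $2d-M\le k$ points, and Theorem \ref{reduction} applies. (If $\Gamma=\Theta_4$ and the replacement is made, then $k=3$, so no point is left over.)
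\end{proof}

A \emph{cactus} is a connected graph in which every edge lies on at most one cycle.

\begin{corollary}\label{cactus}
Let $\Gamma$ be a cactus. Then $\cd B_k(\Gamma)$ is the largest value of $c+s$ such that $c+2s\le k$ and $\Gamma$ contains $c$ disjoint cycles and $s$ essential vertices off those cycles.
\end{corollary}

\begin{proof}
Lemma \ref{subgraphs} gives the lower bound. For the upper bound, fix a field and use induction on the number of edges. An end block of $\Gamma$ is a branch or a loop. If there is a branch, then $\Gamma$ itself occurs in no packing. If there is a loop at $w$, then (\ref{explosion}) bounds the dimension by the value of a packing in $V\setminus w$, possibly with the loop added. In either case the dimension is at most the value of a packing by proper subgraphs $G_i$. Each $G_i$ is a cycle or a smaller cactus, and its essential vertices are essential in $\Gamma$. Apply the induction hypothesis to each of them.
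\end{proof}

\subsection{Homology in the Top Degree}

Disjoint cycles alone cannot prove Theorem \ref{converse}. A cubic graph of logarithmic girth has only $O(m/\log m)$ of them, although $\tau\ge m/4$. We use a dimension count instead, of the kind found in the Golod--Shafarevich inequality and in the local lemma for subspaces \cite{AKS}.

\begin{lemma}\label{count}
Let $G$ be a cubic graph, not necessarily connected, with $n>0$ vertices. If $k\le n/40$, then $H_k(\Conf_k(G);\Q)\to H_k(G^k;\Q)$ is nonzero.
\end{lemma}

\begin{proof}
Let $Z=H_1(G;\Q)$ and $b=\dim Z>n/2$. Each half-edge $h$ defines a linear form on $Z$, the flow through $h$. Let $\Phi\subset(Z\otimes Z)^*$ be spanned by the products $h\otimes h'$ with $h$ and $h'$ at a common vertex. The three forms at a vertex sum to zero, so their products are spanned by the three squares and one further element. The square $h\otimes h$ depends only on $e(h)$. Hence $\dim\Phi\le 3n/2+n<5b$.

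Let $A_j\subset Z^{\otimes j}$ consist of the tensors killed by contraction with $\Phi$ in any two slots. Such a tensor is a cellular $j$-cycle of $G^j$ supported on products of pairwise disjoint closed edges. So it lies in $\Conf_j(G)$, and it suffices to show that $a_k=\dim A_k>0$.

The space $A_{j+1}$ is the common kernel of $j$ maps $A_j\otimes Z\to A_{j-1}\otimes\Phi^*$. Therefore
\[
 a_{j+1}\ge b\,a_j-5bj\,a_{j-1},\qquad a_0=1,\quad a_1=b.
\]
If $a_j\ge ba_{j-1}/2$ and $j\le b/20$, this gives $a_{j+1}\ge(b-10j)a_j\ge ba_j/2$. By induction $a_k>0$ for $k\le b/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We borrow a step from the standard proof of the Erd\H{o}s--P\'osa theorem \cite[Theorem 2.3.2]{Diestel}. Let $G$ be a maximal subgraph all of whose vertices have valency $2$ or $3$. Let $N$ be its set of vertices of valency $3$.

By maximality, a cycle avoiding $N$ is either a component of $G$ or meets $G$ in exactly one vertex. Two cycles of the latter kind through different vertices of $G$ are disjoint, again by maximality. Choose one such cycle through each vertex that admits one. Add the circle components of $G$ that contain none of these vertices. We obtain $c$ disjoint cycles. The set $N$, together with one suitable vertex of $G$ on each of them, meets every cycle. Hence $\tau\le|N|+c$.

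If $c\ge k$, a product of $k$ disjoint cycles is a torus in $\Conf_k(\Gamma)$ which is nonzero in $H_k(\Gamma^k;\Q)$. Otherwise $|N|>41k-k=40k$. We then apply Lemma \ref{count} to $G$, with its circle components dropped and its vertices of valency $2$ suppressed. The map $H_k(G^k;\Q)\to H_k(\Gamma^k;\Q)$ is injective, so $H_k(\Conf_k(\Gamma);\Q)\neq0$.

The last assertion of the theorem follows from this, Theorem \ref{model}, and $\rho\le\tau$.
\end{proof}

We have not tried to optimize the constant $41$.

\subsection{Computational Complexity}

\begin{proof}[Proof of Theorem \ref{hard}]
We reduce from 3-SAT. We may assume that every clause has three distinct literals, that both literals of every variable occur, and that the incidence graph of variables and clauses is connected. Build $\Gamma$ as follows.
\begin{itemize}
\item Take one vertex, called a \emph{hub}, for each variable and for each clause.
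\item For each occurrence of a literal $\ell$ in a clause $c$, take a vertex $u_{\ell,c}$ and join it to the hub $c$ by two edges.
\item For each literal $\ell$, add a cycle $C_\ell$ through the hub of its variable and all the vertices $u_{\ell,c}$.
\end{itemize}
This graph is connected and loopless, and all its vertices are essential. No two hubs are adjacent, and deleting the hubs leaves a forest. Let $k\ge4$ be the number of hubs.

Suppose that the formula is satisfiable. Take the cycles $C_\ell$ of the false literals, and for each clause take a cycle of length two leading to a true literal. These are $k$ disjoint cycles, so $\hodim\Conf_k(\Gamma)=k$.

Conversely, suppose that $\hodim\Conf_k(\Gamma)=k$. Since $k\ge4$, we have $\cd B_k(\Gamma)=k$. So $X_k(V)$ carries a nonzero $k$-cycle with local coefficients. Let $\mathcal F$ be its support. A $k$-cell is just a set of $k$ half-edges at distinct vertices. Every facet of a cell of $\mathcal F$ is a facet of another cell of $\mathcal F$. The vertex faces show that any one half-edge can be replaced, within $\mathcal F$, by some other half-edge at the same vertex. The edge faces show that it can be replaced by the opposite half-edge of its edge.

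The second move implies that the $k$ edges of a cell of $\mathcal F$ are pairwise vertex-disjoint. Otherwise we could bring two half-edges to the same vertex. Alternating the two moves, we can carry any one of the edges along an infinite non-backtracking walk, starting in either direction. During the walk we stay in $\mathcal F$, and the other edges remain fixed.

Choose a cell of $\mathcal F$ with as many edges as possible meeting hubs. An edge meeting no hub could be walked until it meets one, because the complement of the hubs is a forest. So each of the $k$ hubs meets exactly one of the $k$ edges.

The edge at the hub of a variable lies on one of its two cycles $C_\ell$. Declare this literal $\ell$ false, and walk the edge away from the hub. It can never turn towards a clause hub, as every clause hub meets another edge. It therefore goes around $C_\ell$, and so no other edge meets $C_\ell$. Consequently the edge at each clause hub $c$ ends at a vertex $u_{\ell,c}$ with $\ell$ true. The formula is satisfiable.
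\end{proof}

\appendix

\section{An Acyclic Matching}\label{appendix}

Let $\mathcal H$ be a set of half-edges of a graph and let $\nu$ be a nonnegative integer function on its edges, with sum $|\nu|$. Let $\Delta(\mathcal H,\nu)$ be the poset of subsets of $\mathcal H$ with at most one element at each vertex and at most $\nu(e)$ elements on each edge $e$. The empty set is included. Let $M$ be the largest number of pairwise vertex-disjoint edges having two half-edges in $\mathcal H$.

\begin{lemma}\label{matching}
The poset $\Delta(\mathcal H,\nu)$ has an acyclic matching all of whose critical elements $\sigma$ satisfy $2|\sigma|\le|\nu|+M$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal H|$. Discard the half-edges on edges with $\nu=0$. An edge with two half-edges in $\mathcal H$ and $\nu\ge2$ imposes no condition. Split it into two edges with one half-edge each, and share its value of $\nu$ so that both values are positive. This preserves $\Delta$ and $|\nu|$ and does not increase $M$. If $\mathcal H=\emptyset$, there is nothing to prove.

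\emph{Case 1: some edge $e$ has a single half-edge $h\in\mathcal H$, at $v$.} Match $\sigma$ with $\sigma\cup\{h\}$ whenever $\sigma$ has no element at $v$. Every remaining set contains some $h'\neq h$ at $v$. For fixed $h'$, these sets form a smaller poset of the same kind. In it the half-edges at $v$ are deleted, $\nu(e(h'))$ is lowered by one, and $\nu(e)$ is set to zero. We have gained one element of $\sigma$ and lowered $|\nu|$ by at least two, so induction applies.

\emph{Case 2: every edge meeting $\mathcal H$ has two half-edges in $\mathcal H$, and $\nu=1$ on it.} Choose such an edge $e$, with half-edges $h$ at $v$ and $\bar h$ at $w$. Match $\sigma$ with $\sigma\cup\{h\}$ whenever $\sigma$ contains neither $\bar h$ nor an element at $v$. The remaining sets fall into the following classes.
\begin{enumerate}
\item The sets containing $\bar h$ and no other element at $v$. Delete $e$ and the half-edges at $v$ and $w$. We gain one element, and $|\nu|$ and $M$ both drop by at least one.
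\item For each $h'$ at $v$ not on $e$, the sets containing $h'$. Delete $e(h')$ and the half-edges at $v$. If $v=w$, delete $e$ as well; we gain one element and $|\nu|$ drops by two. If $v\ne w$, then $e$ is left with the single half-edge $\bar h$, and we apply Case 1 to it. Altogether we gain two elements and $|\nu|$ drops by at least three. Moreover $M$ drops by at least one, since the half-edges at both $v$ and $w$ are deleted.
\end{enumerate}
In each class the required inequality follows by induction.

In both cases, the matched sets followed by the listed classes give a filtration by lower ideals. The union of the matchings is therefore acyclic \cite[Theorem 11.10]{Kozlov}.
\end{proof}

\end{document}
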